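\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\height}{ht}

\begin{document}
\title{The highest Lyubeznik number via Taylor's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a local ring of dimension $d$ containing a field. By a theorem of
Lyubeznik in positive characteristic and of Zhang in general,
$\lambda_{d,d}(A)$ counts the connected components of the Hochster--Huneke
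graph of $\widehat{\hat A^{sh}}$. We give a short proof, valid in every
characteristic, by computing the endomorphism ring of a local cohomology module
with Taylor's formula. The proof involves no induction on $d$, no connectedness
theorem, and neither the Hartshorne--Lichtenbaum theorem nor the second
vanishing theorem.
\end{abstract}

\maketitle

\section{Introduction}

Local rings are assumed to be commutative and Noetherian. Suppose that $A=R/I$,
where $(R,\fm,k)$ is a regular local ring of dimension $n$ containing a field.
Lyubeznik \cite[\S4]{L1} showed that the numbers
\[
\lambda_{i,j}(A)=\dim_k\Ext^i_R(k,H^{n-j}_I(R))
\]
are invariants of $A$. For an arbitrary local ring $A$ containing a field they
are defined by passing to $\hat A$. This paper concerns $\lambda_{d,d}(A)$,
where $d=\dim A$, and its relation to the following graph.

\begin{definition}[{\cite[3.4]{HH}}]
The \emph{Hochster--Huneke graph} $\Gamma_B$ of a local ring $B$ has one vertex
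for each prime $P$ with $\dim B/P=\dim B$. Distinct vertices $P$ and $P'$ are
adjacent when $\height_B(P+P')=1$.
\end{definition}

Lyubeznik asked whether the next statement holds, and proved it in positive
characteristic \cite{L2}. Zhang \cite{Z} proved it in general.

\begin{mainthm}
Let $A$ be a local ring of dimension $d$ containing a field of any
characteristic, and let $B=\widehat{\hat A^{sh}}$ be obtained from $A$ by
completing, strictly Henselizing, and completing again. Then $\Gamma_B$ has
exactly $\lambda_{d,d}(A)$ connected components.
\end{mainthm}

Lyubeznik's proof uses $F$-modules to pass to the $S_2$-ification, and then
applies results of Hochster and Huneke \cite{HH} and Kawasaki \cite{K2}. Zhang's
proof is an induction on $d$ by hypersurface sections. Its inductive step uses
the Hartshorne--Lichtenbaum theorem, normalization, and the connectedness
results of \cite{HH}. Its base is the case $d\le2$, settled by Kawasaki
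\cite{K1} and Walther \cite{W}, where the second vanishing theorem \cite{HL}
enters.

The proof below needs none of these. Beyond textbook commutative algebra, it
uses only the following fact, which goes back to the definition of the
$\lambda_{i,j}$ and says nothing about their values.

\begin{theorem}[\cite{HS}, {\cite[1.4, 3.6]{L1}}]\label{basic}
Let $(R,\fm,k)$ be a regular local ring of dimension $n$ containing a field,
let $I\subset R$ be a proper ideal, and let $E$ be the injective hull of $k$.
For all $i,j$, the number $\lambda_{i,j}(R/I)$ is finite and
$H^i_\fm(H^{n-j}_I(R))$ is a direct sum of $\lambda_{i,j}(R/I)$ copies of $E$.
\end{theorem}

(This wording is that of \cite[Lemma 2.2]{L2}.) We will prove the following.

\begin{theorem}\label{end}
Let $R=k[[x_1,\dots,x_n]]$ with $k$ separably closed, let $I\subset R$ be a
proper ideal of height $c$, and put $d=n-c$. If $\Gamma_{R/I}$ has $s$ connected
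components, then $\End_R(H^c_I(R))\cong R^s$ as $R$-algebras, and
$\lambda_{d,d}(R/I)=s$.
\end{theorem}

The Main Theorem follows by base change. Indeed, we may assume that
$A=R_0/I_0$, with $(R_0,\fm_0,k_0)$ regular and containing a field. The
completion $R$ of the strict Henselization of $\hat R_0$ is flat over $R_0$ and
has maximal ideal $\fm_0R$. By Cohen's theorem $R=k[[x_1,\dots,x_n]]$, where $k$
is separably closed and $n=\dim R_0$. Moreover, $B=R/I_0R$ has dimension $d$,
and flatness gives
\[
R\otimes_{R_0}\Ext^d_{R_0}(k_0,H^{n-d}_{I_0}(R_0))\cong
\Ext^d_R(k,H^{n-d}_{I_0R}(R)).
\]
Hence $\lambda_{d,d}(A)=\lambda_{d,d}(B)$, and Theorem \ref{end} applies to $B$.

The closest earlier work is Schenzel's study \cite{S} of
$T=\End_R(H^c_I(R))$. He showed that $T$ is commutative and free of rank
$\lambda_{d,d}(R/I)$, and that it has $s$ maximal ideals. To identify the rank
with $s$, he quoted the Main Theorem. Proposition \ref{free} below is his, and
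Proposition \ref{graph} is an elementary variant of \cite[Corollary 4.5]{S} and
\cite[Proposition 2.1]{L2}; we prove both. The new step is Proposition
\ref{taylor}, which lets the argument run from $T$ to the Main Theorem. The
substitution $t=-x$ used there is the classical way to produce horizontal
sections of a formal connection \cite[Proposition 8.9]{Ka}. Connections were
applied to local cohomology in characteristic zero by Ogus \cite{O}. No result
about connections is used here.

\section{Proof of Theorem \ref{end}}

We keep the notation of Theorem \ref{end}, and set $\fm=(x_1,\dots,x_n)$,
$H=H^c_I(R)$ and $T=\End_R(H)$. Let $V$ and $W$ be the sets of primes containing
$I$ of height $c$ and $c+1$, respectively. Then $V$ is the vertex set of
$\Gamma_{R/I}$. If a prime $Q$ contains a member of $V$, then
$\height(Q/I)=\height Q-c$, because $R$ is a catenary domain. So two distinct
vertices are adjacent exactly when some $Q\in W$ contains both.

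Write $E_P$ for the injective hull of $R/P$. We use the following standard facts
\cite[\S18]{M}. The localization of $E_P$ at a prime $Q$ is $E_P$ if
$P\subseteq Q$, and is zero otherwise; in the latter case $\Hom_R(E_P,E_Q)=0$.
Any two nonzero submodules of $E_P$ have nonzero intersection, and
$\End_R(E_P)=\widehat{R_P}$. The minimal injective resolution $J^\bullet$ of $R$
has $J^i=\bigoplus_{\height P=i}E_P$.

The $I$-torsion subcomplex of $J^\bullet$ thus starts in degree $c$, and gives
an exact sequence
\begin{equation}\label{pres}
0\longrightarrow H\longrightarrow\bigoplus_{P\in V}E_P
\overset{\delta}{\longrightarrow}\bigoplus_{Q\in W}E_Q .
\end{equation}
A map from an $I$-torsion module to $J^i$ lands in this subcomplex. Therefore
\begin{equation}\label{hom}
\Ext^c_R(M,R)\cong\Hom_R(M,H)\quad\text{for every $I$-torsion module $M$.}
\end{equation}
Localizing \eqref{pres} at $P\in V$ gives $H_P=E_P$. Hence each $\phi\in T$
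induces elements $\phi_P\in\widehat{R_P}$, and $\phi$ is the restriction to $H$
of the diagonal map $(\phi_P)_{P\in V}$. In this way we identify
\[
T=\Bigl\{a\in\prod_{P\in V}\widehat{R_P}\ :\ aH\subseteq H\Bigr\}.
\]
In particular, $T$ is commutative. Let $T_0=T\cap k^V$ be the subring of those
elements whose coordinates all lie in $k$. The theorem rests on three
propositions.

\begin{proposition}\label{free}
The $R$-module $T$ is free of finite rank $\lambda_{d,d}(R/I)$.
\end{proposition}

\begin{proposition}\label{graph}
An element of $k^V$ lies in $T_0$ if and only if it is constant on each
connected component of $\Gamma_{R/I}$.
\end{proposition}

\begin{proposition}\label{taylor}
$T=T_0+\fm T$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{end}]
By Propositions \ref{free} and \ref{taylor} and Nakayama's lemma, $T_0$
generates $T$ as an $R$-module. By Proposition \ref{graph}, $T$ is therefore the
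ring of all elements of $R^V$ that are constant on each component. So
$T\cong R^s$, and comparing ranks gives $\lambda_{d,d}(R/I)=s$.
\end{proof}

We now prove the propositions in order.

\begin{proof}[Proof of Proposition \ref{free}]
Let $E=E_\fm$ and $(-)^\vee=\Hom_R(-,E)$, so that $E^\vee=R$. The \v Cech complex
on $x_1,\dots,x_n$ is a flat resolution of $H^n_\fm(R)\cong E$, placed in degree
$n$. Hence $H^d_\fm(H)\cong\Tor^R_c(H,E)$. Using \eqref{hom}, we get
\[
H^d_\fm(H)^\vee\cong\Ext^c_R(H,E^\vee)=\Ext^c_R(H,R)\cong T.
\]
By Theorem \ref{basic}, the left side is free of finite rank
$\lambda_{d,d}(R/I)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{graph}]
Suppose that $a\in k^V$ is constant on components. For $Q\in W$, the vertices
contained in $Q$ are pairwise adjacent, so there is $b_Q\in k$ with $a_P=b_Q$ for
all of them. Then $\delta a=b\delta$, where $b=(b_Q)_{Q\in W}$. Thus $a$
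preserves $\ker\delta=H$.

Conversely, let $a\in T_0$, and let $P,P'$ be distinct vertices contained in
some $Q\in W$. Localizing \eqref{pres} at $Q$ gives
\[
H_Q=\ker\Bigl(\delta_Q:\bigoplus_{P''\in V,\ P''\subset Q}E_{P''}
\longrightarrow E_Q\Bigr).
\]
We claim that $\delta_Q(E_P)\neq0$. Otherwise $E_P\subseteq H_Q$. The fraction
field $\Hom_R(R/P,E_P)$ of $R/P$ then embeds in $\Hom_R(R/P,H_Q)$, which by
\eqref{hom} is the finitely generated $R_Q$-module $\Ext^c_R(R/P,R)_Q$. This is
impossible, since the one-dimensional domain $(R/P)_Q$ has a fraction field that
is not finite over it. In the same way $\delta_Q(E_{P'})\ne0$.

These two nonzero submodules of $E_Q$ meet, so there are $u\in E_P$ and
$u'\in E_{P'}$ with $\delta_Q(u)=\delta_Q(u')\neq0$. Then $u-u'\in H_Q$. As $a$
preserves $H_Q$,
\[
0=\delta_Q(a_Pu-a_{P'}u')=(a_P-a_{P'})\,\delta_Q(u).
\]
Since $a_P-a_{P'}\in k$, it follows that $a_P=a_{P'}$.
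\end{proof}

Proposition \ref{taylor} needs two lemmas. The first extends Taylor expansion
from $R$ to $T$. Let $t=(t_1,\dots,t_n)$ be new variables, and write $M[[t]]$
for the module of power series with coefficients in an $R$-module $M$.

\begin{lemma}\label{expand}
There is a ring homomorphism $\tau:T\to T[[t]]$ such that $\tau(\phi)$ has
constant term $\phi$ for all $\phi\in T$, and $\tau(g)=g(x+t)$ for all $g\in R$.
\end{lemma}

\begin{proof}
Let $\sigma$ be the automorphism $g(x,t)\mapsto g(x+t,t)$ of $R[[t]]$. For
$f\in R$, the series $\sigma(f)$ has constant term $f$, so it is a unit in
$R_f[[t]]$. Hence $\sigma|_R$ extends uniquely to a ring homomorphism
$R_f\to R_f[[t]]$, and then to $R_f[[t]]$ by
$\sum g_\alpha t^\alpha\mapsto\sum\sigma(g_\alpha)t^\alpha$. This extension fixes
$t$ and preserves constant terms. It is therefore the identity on each
$(t)^N/(t)^{N+1}$, and so is bijective. By uniqueness, these automorphisms
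commute with the maps $R_f[[t]]\to R_{ff'}[[t]]$.

Thus $\sigma$ acts on $C^\bullet[[t]]$, where $C^\bullet$ is the \v Cech complex
on generators of $I$. The functor $M\mapsto M[[t]]$ is exact, so
$H^c(C^\bullet[[t]])=H[[t]]$. We obtain an additive bijection $\theta$ of
$H[[t]]$ that preserves constant terms and satisfies
\[
\theta(gh)=\sigma(g)\,\theta(h)\qquad(g\in R[[t]],\ h\in H[[t]]).
\]

An $R[[t]]$-linear endomorphism of $H[[t]]$ is $(t)$-adically continuous, so it
is determined by its restriction $H\to H[[t]]$. This restriction is a power
series with coefficients in $T$. Hence $\End_{R[[t]]}(H[[t]])=T[[t]]$. For
$\phi\in T$, acting coefficientwise on $H[[t]]$, put
$\tau(\phi)=\theta\phi\theta^{-1}$. The displayed identity shows that
$\tau(\phi)$ is $R[[t]]$-linear and that $\tau(g)=\sigma(g)$ for $g\in R$. The
constant term of $\tau(\phi)$ is $\phi$ because $\theta$ preserves constant
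terms.
\end{proof}

The second lemma is the only place where we use that $k$ is separably closed.

\begin{lemma}\label{closed}
If $P$ is a prime of $R$ and $a\in\widehat{R_P}$ is algebraic over $k$, then
$a\in k$.
\end{lemma}

\begin{proof}
The regular local ring $\widehat{R_P}$ is a domain, so $k[a]$ is a field, purely
inseparable over $k$. If $k[a]\ne k$, then $k$ has characteristic $p>0$ and some
$y\in k[a]$ satisfies $y^p\in k\setminus k^p$. Extending $y^p$ to a $p$-basis of
$k$, we get a derivation $D$ of $k$ with $D(y^p)=1$. Extend $D$ to $R$
coefficientwise, then to $R_P$, and by continuity to $\widehat{R_P}$. There
$D(y^p)=py^{p-1}D(y)=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{taylor}]
By Proposition \ref{free}, $T$ is $\fm$-adically complete. So the substitution
$t=-x$ is a ring homomorphism $T[[t]]\to T$. Let $\pi:T\to T$ be its composite
with $\tau$. Lemma \ref{expand} gives
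\[
\pi(\phi)\equiv\phi\pmod{\fm T}\quad(\phi\in T),\qquad
\pi(g)=g(0)\quad(g\in R).
\]
Thus $\pi$ is a $k$-algebra homomorphism that kills $\fm T$. Its image is a
quotient of $T/\fm T$, and so has finite dimension over $k$. Hence every
coordinate of $\pi(\phi)$ is algebraic over $k$, and $\pi(\phi)\in T_0$ by Lemma
\ref{closed}. Therefore $\phi\in T_0+\fm T$ for every $\phi\in T$.
\end{proof}

This proves Theorem \ref{end}, and with it the Main Theorem. We close by
recovering Zhang's consequence for projective schemes \cite[Theorem 2.7]{Z}.
Our convention is that $\dim\emptyset=-1$.

\begin{corollary}
Let $X=\Proj(k_0[x_0,\dots,x_n]/I)$ be a projective scheme of dimension $e\ge0$
over a field $k_0$, and let $A$ be the local ring of $k_0[x_0,\dots,x_n]/I$ at
$(x_0,\dots,x_n)$. Let $k$ be a separable closure of $k_0$. Form the graph on
the $e$-dimensional irreducible components of $X_k$ in which two components are
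adjacent when they meet in dimension $e-1$. Then $\lambda_{e+1,e+1}(A)$ is the
number of connected components of this graph. In particular, it depends on $X$
alone.
\end{corollary}

\begin{proof}
Here $B$ is the completion of $S=k\otimes_{k_0}(k_0[x_0,\dots,x_n]/I)$ at the
irrelevant ideal. For a proper homogeneous ideal $\mathfrak a\subset S$, the
associated graded ring of $B/\mathfrak aB$ is $S/\mathfrak a$. So these two
rings have the same dimension, and $\mathfrak aB$ is prime if $\mathfrak a$ is.
It follows that the minimal primes of $B$ are the extensions of those of $S$,
and that the graph in the statement is $\Gamma_B$. Now apply the Main Theorem.
\end{proof}

\end{document}
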